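\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\red}{red}

\begin{document}
\title{A Rank Two Normal Form and the Gravitational Couplings\\ of Quiver Gauge Theories}
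\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genus one terms of Nekrasov's partition function define two functions $A$ and $B$ on the Coulomb branch. They are predicted to be, up to constants, the square root of the Jacobian $\det(\partial u/\partial a)$ and the eighth root of the physical discriminant. We prove both formulae, to all orders in the instanton expansion, for every conformal or asymptotically free quiver gauge theory with unitary gauge groups of arbitrary ranks. This includes $SU(N)$ with at most $2N$ flavors, the $\mathcal N=2^*$ theory, and the finite and affine ADE quivers. The main step is a normal form theorem: any regular deformation of the pure $U(2)$ instanton sum is equivalent to one that depends only on the instanton number. It reduces the problem, one root hyperplane at a time, to the pure $SU(2)$ theorem of Nakajima and Yoshioka.
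\end{abstract}

\section{Introduction}

Equivariant integrals over the moduli spaces of instantons give a mathematical approach to Seiberg--Witten theory. Nekrasov's partition function \cite{Nek1}, with its perturbative factor included, has an expansion
\begin{equation}\label{expansion}
\e_1\e_2\log Z^{\rm full}=F_0^{\rm full}+(\e_1+\e_2)H+\e_1\e_2\log A+\frac{\e_1^2+\e_2^2}{3}\log B+\cdots .
\end{equation}
The genus zero term is, up to sign, the Seiberg--Witten prepotential; see \cite{NY1}, \cite{NO} for the pure theory and \cite{NP} for quivers.

The genus one terms $A$ and $B$ are the \emph{gravitational couplings}. On a four-manifold they give the measure $A^{\chi}B^{\sigma}$ of the Coulomb branch integral, and they are used to compute central charges of superconformal theories. Physical arguments of Witten, Moore--Witten, Losev--Nekrasov--Shatashvili, Mari\~no--Moore and Shapere--Tachikawa (\cite{W}, \cite{MW}, \cite{LNS}, \cite{MM}, \cite{ST}) predict that
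\begin{equation}\label{prediction}
A=\alpha\Big(\det\frac{\partial u}{\partial a}\Big)^{1/2},\qquad B=\beta\,\Delta^{1/8}.
\end{equation}
Here $u$ denotes the algebraic coordinates of the Coulomb branch, and $\alpha,\beta$ do not depend on $u$. The \emph{physical discriminant} $\Delta$ is a polynomial in $u$ with simple zeros where a charged particle becomes massless.

Nakajima and Yoshioka, in a calculation made jointly with Nekrasov, derived (\ref{prediction}) from (\ref{expansion}) for the pure $SU(2)$ theory \cite{NY2}. The $SU(2)$ theory with one flavor is studied in \cite{GNY}. Manschot, Moore and Zhang \cite{MMZ} tested (\ref{prediction}) by series expansions for $SU(2)$ theories with matter, and perturbatively for pure $SU(N)$. Tests in higher rank were made in \cite{JMR}, and the higher rank formula is an input in recent work on four-manifolds such as \cite{FS}. The one combination of $A$ and $B$ that is visible at $\e_1+\e_2=0$ can also be approached by matrix models and topological recursion (\cite{KMT}, \cite{DST}, \cite{BCU}). To our knowledge, (\ref{prediction}) has not been proved in higher rank with matter. A direct computation meets two obstacles:
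\begin{enumerate}
\item The proof for $SU(2)$ uses explicit identities between elliptic theta functions. For a general quiver the Seiberg--Witten curve is not even hyperelliptic.
\item The physical discriminant is in general different from the discriminant of a chosen equation for the curve (\cite{ST}, \cite{MMZ}), so there is no uniform closed expression to compare with.
\end{enumerate}

We avoid both by arguing locally. The coefficients of (\ref{expansion}) at positive instanton number have poles only on the \emph{walls}, where two Coulomb parameters of the same gauge group coincide. By a degree count, it is enough to understand these poles. Near a wall the theory is the pure $U(2)$ theory deformed by a power series in the tautological classes $p_2,p_3,\dots$. These classes satisfy relations. For example, with Coulomb parameters $(a,-a)$ and $u=p_2/2$, the pure theory has
\[
\vev{p_4}=\vev{2u^2+4q}
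\]
for all $\e_1,\e_2$. So to first order, deforming by $p_4$ is the same as deforming by $2u^2+4q$. The class $u$ is simple, since it equals $a^2-\e_1\e_2n$ on the moduli space of charge $n$. Our first theorem says that such a replacement is possible to all orders.

\begin{theorem}\label{thm:normal}
Let $z_\lambda$ be the fixed point weights of the pure $U(2)$ theory, and let $\cS$ be an admissible power series in $p_2,p_3,\dots,q,\e_1,\e_2$ and further parameters. There is a power series $\cG$ in $u,q,\e_1,\e_2$ and the same parameters such that
\[
\sum_\lambda q^{|\lambda|}z_\lambda\exp\frac{\cS(\lambda)}{\e_1\e_2}
=\sum_\lambda q^{|\lambda|}z_\lambda\exp\frac{\cG(a^2-\e_1\e_2|\lambda|,q)}{\e_1\e_2}.
\]
\end{theorem}

The terms are defined in section 3; admissibility is only a normalization of $q$. The point is that $\cG$ has no poles in $u,\e_1,\e_2$. The relations we use come from Nekrasov's $qq$-character \cite{Nek2} (see also \cite{KMZ}), and they have been used to compute chiral rings, for instance in \cite{JZ}. We integrate them by Moser's homotopy method.

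Now consider a quiver theory with gauge group $\prod_iU(N_i)$ and with fundamental, bifundamental and adjoint hypermultiplets of arbitrary masses. Let $b_i$ be the coefficient (\ref{beta}) of the beta function at the vertex $i$, and let $q_i$ be the instanton counting parameter.

\begin{theorem}\label{thm:main}
Suppose that $b_i\geq0$ for all $i$. Then a physical discriminant $\Delta$, in the sense of definition \ref{def:disc}, exists and is unique up to a factor in $\C[[q]]^\times$. We have
\[
A^2=c_A\det\frac{\partial u}{\partial a},\qquad B^8=c_B\,\Delta ,
\]
where $c_A,c_B$ are power series with complex coefficients and constant term $1$ in those $q_i$ for which $b_i=0$. In particular they are independent of the masses, and they equal $1$ if all $b_i>0$. The term $H$ depends on the Coulomb parameters only through the traces $\sum_\alpha a_{i\alpha}$.
\end{theorem}

Setting the traces to zero gives (\ref{prediction}) for $\prod_iSU(N_i)$. For one vertex without loops, $\Delta$ is the discriminant of the usual hyperelliptic curve.

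\begin{corollary}\label{cor:sqcd}
For $U(N)$ with $n\leq 2N$ flavors, let $Y+qP(x)/Y=T(x)$ be the Seiberg--Witten curve, where $P(x)=(-1)^N\prod_{f=1}^n(x+m_f)$. Then
\[
B^8=c_B\,\frac{\disc_x\big(T(x)^2-4qP(x)\big)}{(-16q)^N},
\]
with $c_B\in1+q\,\C[[q]]$, and $c_B=1$ if $n<2N$.
\end{corollary}

All our statements are identities of formal power series in the $q_i$. We do not determine $c_A$ and $c_B$ for conformal theories.

In section 2 we recall the partition function and the known results for pure $SU(2)$. In section 3 we prove theorem \ref{thm:normal}, and in section 4 we apply it to a quiver near a wall. In section 5 we define the physical discriminant from the branch points of the Seiberg--Witten curve and compare it with the normal form. In section 6 we combine the walls to prove theorem \ref{thm:main} and corollary \ref{cor:sqcd}. The appendix contains a lemma on the $SU(2)$ period.

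\medskip
\noindent\textbf{Notations}:
\begin{enumerate}
\item We write $\e=\e_1+\e_2$, $\hbar=\e_1\e_2$ and $\e_\pm=(\e_1\pm\e_2)/2$.
\item For a power series $X$ in $\e_1,\e_2$, the part of total degree $k$ in these variables is $X_k$.
\item The coefficient of $x^k$ is denoted by $[x^k]$, and the ideal generated by all the $q_i$ by $(q)$.
\end{enumerate}

\section{Fixed points and localization contributions}

\subsection{The partition function}
The torus fixed points of the moduli space of framed rank $N$ sheaves on $\mathbb P^2$ are indexed by $N$-tuples of partitions $\lambda=(\lambda_1,\dots,\lambda_N)$. Let $a_1,\dots,a_N$ be the Coulomb parameters. The box $\square=(k,l)$ of $\lambda_\alpha$ has content $c_\square=a_\alpha+(k-1)\e_1+(l-1)\e_2$, and we put $x_\square=c_\square+\e_+$. Define an operator $\mathbb D$ and a signed measure $\mu_\lambda$ by
\begin{gather*}
\mathbb Dg(z)=g(z+\e_+)+g(z-\e_+)-g(z+\e_-)-g(z-\e_-),\\
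\int g\,d\mu_\lambda=\sum_\alpha g(a_\alpha)-\sum_{\square\in\lambda}\mathbb Dg(x_\square).
\end{gather*}
The tautological classes restrict to the moments $p_k(\lambda)=\int z^kd\mu_\lambda$. In particular $p_1=\sum a_\alpha$ and $p_2=\sum a_\alpha^2-2\hbar|\lambda|$. With $\sigma(z)=(z^2-\e_-^2)/(z^2-\e_+^2)$, let
\begin{equation}\label{Y}
Y_\lambda(x)=\prod_\alpha(x-a_\alpha)\prod_{\square\in\lambda}\sigma(x-x_\square)
=x^N\exp\Big(-\sum_{k\geq1}\frac{p_k(\lambda)}{kx^k}\Big).
\end{equation}
For an $N'$-tuple $\lambda'$ with parameters $a'_\beta$, let
\begin{equation}\label{M}
M(\lambda,\lambda';m)=\prod_{\square\in\lambda,\,\beta}(x_\square-a'_\beta+m)
\prod_{\alpha,\,\square'\in\lambda'}(a_\alpha-x_{\square'}+m)
\prod_{\square\in\lambda,\,\square'\in\lambda'}\sigma(x_\square-x_{\square'}+m).
\end{equation}
After cancellation this is a product of $N'|\lambda|+N|\lambda'|$ linear forms. The weight $z_\lambda=1/M(\lambda,\lambda;\e_+)$ is the inverse of the product of the tangent weights. Each tangent weight is either a nonzero linear form in $\e_1,\e_2$, or $a_\alpha-a_\beta$ with $\alpha\neq\beta$ plus a linear form in $\e_1,\e_2$. These facts are standard (\cite{Nek1}, \cite{NY1}, \cite{Nek2}). Our convention for the masses is that of \cite{MMZ}.

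Fix a finite quiver, in which loops and multiple edges are allowed. A vertex $i$ carries a rank $N_i\geq 1$, Coulomb parameters $a_{i\alpha}$, and $n_i$ masses $m_{if}$. An edge $e:i\to j$ carries a mass $m_e$. All these parameters are independent variables. The instanton partition function is
\begin{equation}\label{Z}
Z=\sum_{(\lambda_i)}\ \prod_i\Big(q_i^{|\lambda_i|}z_{\lambda_i}\prod_{f=1}^{n_i}\prod_{\square\in\lambda_i}(x_\square+m_{if})\Big)
\prod_{e:i\to j}M(\lambda_i,\lambda_j;m_e),
\end{equation}
where $\lambda_i$ runs over $N_i$-tuples of partitions. We write $\vev{\cdot}$ for the normalized average with respect to this sum. The sum is symmetric in $\e_1,\e_2$ and invariant under $W=\prod_iS_{N_i}$. It is homogeneous of degree $0$ if $a,m,\e_1,\e_2$ have degree $1$ and $q_i$ has degree
\begin{equation}\label{beta}
b_i=2N_i-n_i-\sum_{e:i\to j}N_j-\sum_{e:j\to i}N_j .
\end{equation}
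As we reprove in proposition \ref{prop:generic}, there is an expansion
\[
F:=\hbar\log Z=F_0+\e H+\hbar\,\mathsf A+\frac{\e_1^2+\e_2^2}{3}\,\mathsf B+\cdots,
\]
and the averages $u_{ik}=\frac1k\vev{p_k(\lambda_i)}_0$, $1\leq k\leq N_i$, are defined. These are the coordinates $u$ in theorem \ref{thm:main}. Put
\[
V=\prod_i\prod_{\alpha<\beta}(a_{i\beta}-a_{i\alpha}),\qquad
\Delta_{\rm cl}=V^4\prod_{i,\alpha,f}(a_{i\alpha}+m_{if})\prod_{e:i\to j}\prod_{\alpha,\beta}(a_{i\alpha}-a_{j\beta}+m_e).
\]
Up to constants and powers of the cutoff, these are the perturbative contributions to $A^2$ and $B^8$. Accordingly we normalize the couplings by
\begin{equation}\label{AB}
A^2=Ve^{2\mathsf A},\qquad B^8=\Delta_{\rm cl}\,e^{8\mathsf B}.
\end{equation}
A loop $e$ at $i$ contributes a factor $m_e^{N_i}$ to $\Delta_{\rm cl}$. We keep it in both $B^8$ and $\Delta$; it may equally be removed from both.

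\subsection{Adding a box}
The function $Y_\lambda(x)$ has simple zeros at the contents of the addable boxes of $\lambda$. The function $Y_\lambda(x+\e)$ has simple poles at the contents of the removable boxes. There are no other zeros or poles. The next identity underlies the $qq$-character of \cite{Nek2}.

\begin{lemma}\label{lem:box}
If $\square$ is an addable box of $\lambda$, with content $c$, then
\[
\Res_{x=c}\Big(z_{\lambda+\square}\,Y_{\lambda+\square}(x+\e)+(-1)^N\frac{z_\lambda}{Y_\lambda(x)}\Big)=0 .
\]
\end{lemma}
\begin{proof}
By (\ref{Y}) and (\ref{M}),
\[
\frac{M(\lambda+\square,\lambda+\square;\e_++\eta)}{M(\lambda,\lambda;\e_++\eta)}
=(-1)^N\,Y_{\lambda+\square}(c+\e+\eta)\,Y_\lambda(c-\eta).
\]
As $\eta\to0$ this becomes $z_\lambda/z_{\lambda+\square}=-(-1)^NY'_\lambda(c)\Res_{x=c}Y_{\lambda+\square}(x+\e)$.
\end{proof}

\subsection{The pure $SU(2)$ theory}
Take $N=2$ and $(a_1,a_2)=(a,-a)$. Let
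\[
F^\circ(a,q)=\hbar\log\sum_\lambda q^{|\lambda|}z_\lambda=-\frac{2q}{4a^2-\e^2}+O(q^2),\qquad
u^\circ(a,q)=a^2-q\,\partial_qF_0^\circ .
\]
We use the following results, which we state in our normalization (compare \cite[section 3]{MMZ}).

\begin{theorem}[\cite{NY1}, \cite{NO}, \cite{NY2}]\label{thm:NY}
The series $F^\circ$ is regular at $\e_1=\e_2=0$. The inverse of $u=u^\circ(a,q)$ is the Seiberg--Witten period $a=\sqrt u\,{}_2F_1(-\frac14,\frac14;1;4q/u^2)$. Moreover $F^\circ_1=0$ and
\[
F_2^\circ=\frac{\hbar}{2}\log\frac{\partial_au^\circ}{2a}
+\frac{\e_1^2+\e_2^2}{24}\log\frac{(u^\circ)^2-4q}{a^4}.
\]
\end{theorem}

\section{The normal form}

\subsection{Deformed sums}
We treat two cases together: $N=1$ with $a_1=0$, and $N=2$ with $(a_1,a_2)=(a,-a)$. In both cases $p_1=0$.

Let $K$ be a field of characteristic zero. Let $R$ be a formal power series ring over $K$ in variables of positive integral weights, finitely many of each weight, among which are $\e_1,\e_2$ of weight $1$. Put
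\[
\cP=R[[q,p_2,p_3,\dots]],\qquad \mathrm{wt}(p_k)=k,\quad \mathrm{wt}(q)=2N .
\]
The weights serve only to control convergence. For $\Phi\in\cP$, let $\Phi(\lambda)\in R[[q,a]]$ be its value at $p_k=p_k(\lambda)$. Let $\Phi^x\in\cP[[x]]$ be the result of substituting
\[
p_k\longmapsto p_k+(x+\e_1)^k+(x+\e_2)^k-x^k-(x+\e)^k .
\]
Then $\Phi^x(\lambda)$ at $x=c_\square$ is $\Phi(\lambda+\square)$. The increment of $p_k$ is $\hbar$ times a form of degree $k-2$ in $x,\e_1,\e_2$, so $\Phi^x-\Phi$ is divisible by $\hbar$.

We call $\cS\in\cP$ \emph{admissible} if the monomial $p_2$ has coefficient $0\in K$ in $\cS$. In that case $(\cS^x-\cS)/\hbar$ and $(\cS(\lambda)-\cS(\emptyset))/\hbar$ are power series without constant term. So we can define
\begin{equation}\label{FS}
\mathbf F(\cS)=\cS(\emptyset)+\hbar\log\sum_\lambda q^{|\lambda|}z_\lambda\exp\frac{\cS(\lambda)-\cS(\emptyset)}{\hbar}.
\end{equation}
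Only finitely many $\lambda$ contribute modulo a given power of $q$. Let $\vev{\cdot}_\cS$ be the corresponding normalized average. For a family $\cS_s$ we have $\partial_s\mathbf F(\cS_s)=\vev{\partial_s\cS_s}_{\cS_s}$.

Let $Y(x)=x^N\exp(-\sum_{k\geq2}p_kx^{-k}/k)$, and for $j\geq1$ let $y_j=[x^{-j}]Y(x+\e)$. This element is homogeneous of weight $N+j$, and it equals $-p_{N+j}/(N+j)$ plus a polynomial in $\e$ and the lower $p_k$. Hence
\[
\cP=\overline\cP[[y_1,y_2,\dots]],\qquad
\overline\cP=\begin{cases}R[[q]]&\text{if }N=1,\\ R[[u,q]],\ \ u=p_2/2,&\text{if }N=2.\end{cases}
\]
The precise form of theorem \ref{thm:normal} is the case $N=2$ of the following.

\begin{theorem}\label{thm:normal2}
For every admissible $\cS\in\cP$ there is an admissible $\cG\in\overline\cP$ such that $\cG\equiv\cS|_{y=0}\pmod q$ and $\mathbf F(\cS)=\mathbf F(\cG)$.
\end{theorem}

\subsection{Reduction of insertions}
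\begin{lemma}\label{lem:DS}
For $\Phi\in\cP$ and $j\geq1$, put
\[
L_j\Phi=(-1)^{N+1}[x^{-j}]\frac{\Phi^x\,e^{(\cS^x-\cS)/\hbar}}{Y(x)},
\]
where $1/Y(x)$ is expanded at $x=\infty$. If all terms of $\Phi$ have weight at least $d$, then all terms of $qL_j\Phi$ have weight at least $d+N+j$. Moreover
\[
\vev{y_j\Phi}_\cS=\vev{qL_j\Phi}_\cS .
\]
\end{lemma}
\begin{proof}
Give $x$ weight $1$. The numerator then has weight at least $d$, and $[x^{-j}](x^m/Y(x))$ is homogeneous of weight $m+j-N$. This proves the convergence of $L_j\Phi$ and the estimate.

The value $y_j(\lambda)$ is the sum of the residues of $x^{j-1}Y_\lambda(x+\e)$ at the removable boxes. For a power series $g(x)$, the coefficient $[x^{-j}](g/Y_\lambda)$ is the sum of the residues of $x^{j-1}g/Y_\lambda$ at the addable boxes. Thus both sides of the identity are sums over pairs $(\lambda,\lambda+\square)$. The terms agree by lemma \ref{lem:box}.
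\end{proof}

Write each $\Phi\in\cP$ as $\Phi|_{y=0}+\sum_jy_j\Phi^{(j)}$, where $y_j\Phi^{(j)}$ collects the monomials in which $j$ is the smallest index of a $y$-variable. Define
\[
\mathsf T\Phi=q\sum_{j\geq1}L_j\Phi^{(j)},\qquad
\red_\cS\Phi=\sum_{n\geq0}(\mathsf T^n\Phi)\big|_{y=0}\ \in\overline\cP .
\]
The first sum converges by the weight estimate, and the second because $\mathsf T^n\Phi$ is divisible by $q^n$. By lemma \ref{lem:DS},
\begin{equation}\label{red}
\vev{\Phi}_\cS=\vev{\red_\cS\Phi}_\cS .
\end{equation}
Since $\mathsf T$ carries a factor $q$, the class of $\red_\cS\Phi$ modulo $q^{n+1}$ depends on $\cS$ only modulo $q^n$.

\subsection{Proof of theorem \ref{thm:normal2}}
The constructions above make sense with $K[s]$ in place of $K$. Consider the equation
\[
\cG(s)=\int_0^s\red_{(1-s')\cS+\cG(s')}(\cS)\,ds'
\]
for a family $\cG(s)$ in $\overline\cP$ whose coefficients are polynomials in $s$. Modulo $q$ it says $\cG(s)=s\,\cS|_{y=0}$, so $(1-s)\cS+\cG(s)$ is admissible. The right side modulo $q^{n+1}$ depends only on $\cG(s)$ modulo $q^n$. Therefore the equation has a unique solution. For $\cS_s=(1-s)\cS+\cG(s)$, identity (\ref{red}) gives
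\[
\partial_s\mathbf F(\cS_s)=\vev{\red_{\cS_s}\cS-\cS}_{\cS_s}=0 .
\]
So $\cG=\cG(1)$ has the required properties. \qed

\medskip
The construction commutes with setting a parameter of $R$ equal to zero.

\begin{corollary}\label{cor:rank1}
For $N=1$ we have $\mathbf F(\cS)\in R[[q]]$ and $\mathbf F(\cS)\equiv\cS(\emptyset)\pmod q$.
\end{corollary}
\begin{proof}
Here $y_1(\lambda)=\hbar|\lambda|$, and for $\cS=0$ lemma \ref{lem:DS} gives $\vev{y_1}=q$. So $\mathbf F(0)=q$. Since $\cG$ does not involve the $p_k$, we get $\mathbf F(\cS)=\cG+q$.
\end{proof}

\subsection{Expansion of the normal form}
Let $N=2$. A prime on $\cG$ denotes $\partial_u$. Put $U(t)=ta^2+F^\circ(a,qe^{-t})$. By iteration in $q$, the equations
\begin{equation}\label{crit}
v=U'(t),\qquad t=\cG'(v)
\end{equation}
have a unique solution with $v\equiv a^2\pmod q$. It is the critical point of $U(t)-tv+\cG(v)$.

\begin{lemma}\label{lem:loop}
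For admissible $\cG\in\overline\cP$ we have, at the solution of (\ref{crit}),
\[
\mathbf F(\cG)=U(t)-tv+\cG(v)-\frac\hbar2\log\big(1-U''(t)\cG''(v)\big)+O(\hbar^2).
\]
\end{lemma}
\begin{proof}
This is the usual tree and one-loop formula. The operator $\hbar\partial_t$ multiplies $(qe^{-t})^n$ by $-\hbar n$, so
\[
e^{\mathbf F(\cG)/\hbar}=e^{\cG(a^2+\hbar\partial_t)/\hbar}\,e^{F^\circ(a,qe^{-t})/\hbar}\Big|_{t=0}.
\]
By the Leibniz rule, $\mathbf F(\cG)$ is a sum over connected bipartite graphs. The vertices of one color carry derivatives of $\cG$ at $a^2$, and those of the other carry $t$-derivatives of $F^\circ$. A graph with first Betti number $g$ has a factor $\hbar^g$, and all vertex weights are regular in $\e_1,\e_2$. For given $g$ and a given order in $q$, only the number of leaves of weight $\cG'(a^2)$ is unbounded. That series has no constant term, so the sum converges.

The trees sum to the critical value. A graph with $g=1$ is a cycle of length $2k$ with trees attached. The trees move the arguments to the critical point, so these graphs sum to $\sum_{k\geq1}(U''\cG'')^k/2k$.
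\end{proof}

\section{The partition function near a wall}

\subsection{Clusters}
A \emph{wall} $w$ is a hyperplane $a_{i\alpha}=a_{i\beta}$ with $\alpha\neq\beta$. We divide the indices $(j,\gamma)$ into \emph{clusters} in one of two ways.
\begin{itemize}
\item \emph{Generic case.} Each index is a cluster, with center $a_{j\gamma}$. We take $K=\C(a,m)$, the field of rational functions in all Coulomb parameters and masses.
\item \emph{Wall case.} The pair $\{(i,\alpha),(i,\beta)\}$ is one cluster. Its center $c$ is given by $a_{i\alpha}=c+a$, $a_{i\beta}=c-a$. The other clusters are as before. We take for $K$ the field of rational functions in the centers and the masses, and we expand all series in $\cL_w=K((a))[[q]]$.
\end{itemize}
Each cluster $C$ has its own tuple of partitions $\lambda^C$. We translate its measure $\mu^C$ and its moments $p_k^C$ so that the center is at $0$. A \emph{functional} is a power series over $K$ in all the $p_k^C$ and in $\e_1,\e_2$.

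\begin{lemma}\label{lem:cluster}
There is a functional $\cS$, with all terms of weight at least $3$, such that
\[
Z=\sum_\lambda\Big(\prod_Cq_C^{|\lambda^C|}z_{\lambda^C}\Big)\exp\frac{\cS(\lambda)-\cS(\emptyset)}{\hbar},
\]
where $q_C\in K^\times q_j$ for a cluster at the vertex $j$. In the wall case $\cS(\emptyset)_1=0$ and
\begin{equation}\label{pert}
\cS(\emptyset)_2=\frac\hbar2\log\frac{V}{k_1a}+\frac{\e_1^2+\e_2^2}{24}\log\frac{\Delta_{\rm cl}}{k_2a^4},
\end{equation}
where $k_1,k_2\in K^\times$ make the arguments of the logarithms equal to $1$ at $a=0$.
\end{lemma}
\begin{proof}
Apart from the $z_{\lambda^C}$, the summand of (\ref{Z}) is a product of fundamental factors, factors $M(\lambda^C,\lambda^{C'};m_e)$, and factors $M(\lambda^C,\lambda^{C'};\e_+)^{-1}$ for distinct clusters at the same vertex. In each such factor, all the linear forms reduce to one element $z_0\in K^\times$ when $a=\e_1=\e_2=0$. Let $f(z)=\log(1+z/z_0)$, and let $\tilde f$ be its second primitive that is divisible by $z^3$. Put
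\[
\gamma=\frac{\hbar\,\partial_z^2}{4\sinh(\e_1\partial_z/2)\sinh(\e_2\partial_z/2)}\,\tilde f
=\tilde f-\frac{\e_1^2+\e_2^2}{24}f+\cdots .
\]
Then $\mathbb D\gamma=\hbar f$, and all terms of $\gamma$ have degree at least $3$ in $z,\e_1,\e_2$. Consider the functional
\[
\Gamma=\iint\gamma(z-z'+\theta)\,d\mu^C(z)\,d\mu^{C'}(z'),
\]
with $\theta=0$ for an edge factor and $\theta=\e_+$ for a factor of the third kind. By (\ref{M}),
\[
M=z_0^{\,|C'||\lambda^C|+|C||\lambda^{C'}|}\exp\Big(-\frac{\Gamma(\lambda)-\Gamma(\emptyset)}{\hbar}\Big).
\]
A fundamental factor is treated in the same way, with $\Gamma=\int\gamma\,d\mu^C$. We absorb the powers of $z_0$ into the $q_C$. We let $\cS$ be the sum of $-\Gamma$ over the matter factors and of $+\Gamma$ over the factors of the third kind.

At $\lambda=\emptyset$, each mass factor of $\Delta_{\rm cl}$ contributes $-\gamma(z)$, whose degree two part is $(\e_1^2+\e_2^2)f(z)/24$. Each factor of $V$ that joins two distinct clusters contributes
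\[
\gamma(z+\e_+)+\gamma(z-\e_+)=2\tilde f(z)+\Big(\frac\hbar2+\frac{\e_1^2+\e_2^2}{6}\Big)f(z)+\cdots .
\]
No terms of degree one occur, and the terms of degree two sum to (\ref{pert}).
\end{proof}

Regard the $q_C$ for the moment as independent variables. We can sum over a one-element cluster $C$ by corollary \ref{cor:rank1}, with the variables of the other clusters placed in $R$. The result is a sum of the same form over the remaining clusters. Its exponent is congruent to $\cS|_{p^C=0}$ modulo $q_C$, so it is admissible for each of them. We may therefore sum over all one-element clusters in turn. The same applies after adding terms $r\Phi$ to $\cS$, where $\Phi$ is a functional and $r$ is a new variable.

\subsection{The generic case}
Let $\cR=\C[a,m][V^{-1}]$, where $a,m$ stand for all Coulomb parameters and masses.

\begin{proposition}\label{prop:generic}
The series $F$ and the averages $\vev\Phi$ of functionals are power series in $\e_1,\e_2$, and $\vev{\Phi\Phi'}_0=\vev\Phi_0\vev{\Phi'}_0$. The series $H,\mathsf A,\mathsf B,u_{ik}$ lie in $\cR[[q]]$.
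\end{proposition}
\begin{proof}
Add $r\Phi+r'\Phi'$ to $\cS$ and sum over all clusters. The resulting free energy is a power series in $\e_1,\e_2$. At $r=r'=0$ its first derivative in $r$ is $\vev\Phi$, and its mixed derivative is $(\vev{\Phi\Phi'}-\vev\Phi\vev{\Phi'})/\hbar$. This proves the first sentence.

By the description of the tangent weights, each $q$-coefficient of $F$ or of $\vev{p_k(\lambda_i)}$ is an element of $\cR[[\e_1,\e_2]]$ divided by a homogeneous polynomial in $\C[\e_1,\e_2]$. The quotient is a power series over $K$. Since $\cR$ is a direct summand of $K$ as a complex vector space, it is a power series over $\cR$.
\end{proof}

\subsection{The wall case}
If $v\in\cL_w$ and $v\equiv a^2\pmod{(q)}$, Taylor expansion embeds $K[[v,q]]$ in $\cL_w$. The embedding remains injective modulo each power of $(q)$.

\begin{proposition}\label{prop:wall}
Let $w$ be a wall at the vertex $i$. There is $v\in\cL_w$ with $v\equiv a^2\pmod{(q)}$ such that the ring $\cO_w=K[[v,q]]$ has the following properties.
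\begin{enumerate}
\item[(a)] $v=u^\circ(a,Q)$ for some $Q\in q_i\cO_w^\times$.
\item[(b)] $\vev\Phi_0\in\cO_w$ for every functional $\Phi$. In particular all the $u_{jk}$ lie in $\cO_w$.
\item[(c)] $H\in\cO_w$.
\item[(d)] If $H\in K[[q]]$, then
\[
A^2\in\frac{\partial v}{\partial a}\,\cO_w^\times,\qquad B^8\in(v^2-4Q)\,\cO_w^\times .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Sum over the one-element clusters, and apply theorem \ref{thm:normal2} to the pair $C$. After restoring the values of the cluster couplings, we obtain $\cG\in K[[u,q,\e_1,\e_2]]$ with
\[
F+\cS(\emptyset)=\mathbf F(\cG),
\]
where the right side is formed with the coupling $q_C\in K^\times q_i$. Let $(t,v)$ be the solution of (\ref{crit}) at $\e_1=\e_2=0$, and put $Q=q_C\exp(-\cG_0'(v))$. Then (\ref{crit}) gives (a).

For (b), replace $\cS$ by $\cS+r\Phi$. The derivative of a critical value with respect to a parameter is the partial derivative at the critical point. So lemma \ref{lem:loop} gives $\vev\Phi_0=(\partial_r\cG_0)(v)|_{r=0}\in\cO_w$. Since $F_1^\circ=0$ and $\cS(\emptyset)_1=0$, the same principle gives $\e H=\cG_1(v)$. This proves (c).

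If $H\in K[[q]]$, then $\cG_1$ does not depend on $u$, so the critical point does not move at first order in $\e_1,\e_2$. Hence
\[
F_2+\cS(\emptyset)_2=F_2^\circ(a,Q)+\cG_2(v)-\frac\hbar2\log\big(1-U_0''(t)\cG_0''(v)\big).
\]
Differentiating (\ref{crit}) with respect to $a$ gives
\[
\frac{\partial v}{\partial a}=\frac{(\partial_au^\circ)(a,Q)}{1-U_0''(t)\cG_0''(v)} .
\]
Together with (\ref{AB}), (\ref{pert}) and theorem \ref{thm:NY}, this yields
\[
\frac\hbar2\log\frac{2A^2}{k_1\,\partial v/\partial a}
+\frac{\e_1^2+\e_2^2}{24}\log\frac{B^8}{k_2(v^2-4Q)}=\cG_2(v).
\]
Compare the coefficients of $\e_1\e_2$ and of $\e_1^2$. Both logarithms lie in $\cO_w$, and they vanish at $q=0$, $a=0$. Exponentiating proves (d).
\end{proof}

By (b), $\cO_w=K[[\vev{p_2^C}_0,q]]$. So the ring $\cO_w$ is determined by the genus zero data and does not depend on the choice of $\cG$.

\section{The physical discriminant}

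\subsection{Branch points}
Let $Y_i(x)=\vev{Y_{\lambda_i}(x)}_0$. This limit exists by proposition \ref{prop:generic}, applied with $x$ adjoined to $K$. Its $q$-coefficients are rational functions of $x$, with poles only at the $a_{i\alpha}$. Put
\begin{gather*}
P_i(x)=(-1)^{N_i}\prod_f(x+m_{if})\prod_{e:i\to j}Y_j(x+m_e)\prod_{e:j\to i}(-1)^{N_j}Y_j(x-m_e),\\
T_i=Y_i+\frac{q_iP_i}{Y_i},\qquad D_i=T_i^2-4q_iP_i=\Big(Y_i-\frac{q_iP_i}{Y_i}\Big)^2 .
\end{gather*}

\emph{The $q$-coefficients of $T_i$ have no poles at $x=a_{i\alpha}$.} This is the limit shape equation from which the Seiberg--Witten curve is obtained in \cite{NP}. To verify it, let $(-1)^{N_i}P_{i,\lambda}(x)$ be the factor by which the matter weight in (\ref{Z}) changes when a box of content $x$ is added to $\lambda_i$. By lemma \ref{lem:box}, the average
\[
\big\langle Y_{\lambda_i}(x+\e)+q_iP_{i,\lambda}(x)/Y_{\lambda_i}(x)\big\rangle
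\]
has no poles in $a_{i\alpha}+\mathbb Z\e_1+\mathbb Z\e_2$. By (\ref{M}) and proposition \ref{prop:generic}, its value at $\e_1=\e_2=0$ is $T_i$.

Thus near $a_{i\alpha}$ the curve is the double cover $Y^2-T_iY+q_iP_i=0$, with a cut joining two zeros of $D_i$. At a wall, two such cuts approach each other. Fix a wall $w$ at the vertex $i$, translate $x$ so that the center of the pair is $x=0$, and let
\[
E=K[[v,x]]\big[(x^2-v)^{-1}\big][[q]] .
\]

\begin{lemma}\label{lem:quartic}
We have $Y_i\in E^\times$, $P_i\in\cO_w[[x]]^\times$ and $T_i\in\cO_w[[x]]$. The Weierstrass polynomial $D_w\in\cO_w[x]$ of $D_i$ is a quartic. Its discriminant is $q_i^2d_w$, where $d_w\in\cO_w$ is congruent modulo $(q)$ to $v^2$ times a unit.
\end{lemma}
\begin{proof}
By proposition \ref{prop:generic}, $Y_i=Y^CY^{\rm rest}$, where $Y^C$ is the average of the factor belonging to the pair. The Taylor coefficients of $Y^{\rm rest}$ and $P_i$ at $x=0$ are averages of functionals. By proposition \ref{prop:wall}(b), both series are units of $\cO_w[[x]]$.

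Likewise, the coefficients of $Y^C$ at $x=\infty$ lie in $\cO_w$. Modulo $(q)^n$, the function $Y^C$ has poles only at $x=\pm a$. So $(x^2-v)^kY^C$ is a polynomial in $x$ modulo $(q)^n$ for large $k$. Since $Y^C\equiv x^2-v\pmod{(q)}$, we get $Y^C\in E^\times$.

It follows that $T_i\in E$. If $T_i$ were not in $\cO_w[[x]]$, a $q$-coefficient of lowest order outside $K[[v,x]]$ would give a pole at $x=\pm a$. So $T_i\in\cO_w[[x]]$, and modulo $(q)$ it is $x^2-v$ times a unit.

Adjoin $\rho=\sqrt{q_i}$, and enlarge $K$ so that $P_i$ has a square root. Then $D_w=D_+D_-$, where $D_\pm$ is the Weierstrass polynomial of $T_i\pm2\rho\sqrt{P_i}$. Both $D_\pm$ reduce to $x^2-v$ modulo $\rho$ and $(q)$. In the rank two algebra obtained by dividing by $D_+$, the element $D_-$ is $\rho$ times a unit. So the resultant of $D_+$ and $D_-$ is $q_i$ times a unit. The last assertion follows from
$\disc D_w=\disc D_+\cdot\disc D_-\cdot\mathrm{res}(D_+,D_-)^2$.
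\end{proof}

The factor $q_i^2$ records the shrinking of the two cuts at zero coupling. The remaining factor $d_w$ vanishes where the cuts collide, that is, where a monopole or a dyon becomes massless. The hypermultiplets of the Lagrangian have as exact masses the mass factors of $\Delta_{\rm cl}$. This leads to the following formal version of the definition in \cite{ST}, \cite{MMZ}.

Let $\cO=\C[u,m][[q]]$. Modulo $(q)$, the $u_{ik}$ and the masses freely generate $\C[a,m]^W$, so $\cO$ is a subring of $\cR[[q]]$.

\begin{definition}\label{def:disc}
A \emph{physical discriminant} is a homogeneous element $\Delta\in\cO$ such that
\begin{enumerate}
\item[(i)] $\Delta/\Delta_{\rm cl}\in1+(q)\cR[[q]]$;
\item[(ii)] $\Delta\in d_w\cO_w^\times$ for every wall $w$.
\end{enumerate}
\end{definition}

This definition involves only genus zero data. By (i), away from the walls $\Delta$ vanishes exactly where a hypermultiplet is massless. By (ii), near a wall it vanishes exactly where the cuts collide.

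\subsection{Comparison with the normal form}
\begin{proposition}\label{prop:compare}
We have $d_w\in(v^2-4Q)\,\cO_w^\times$.
\end{proposition}
\begin{proof}
Since $Q\in q_i\cO_w^\times$, we can write $\cO_w=K[[v,Q,q']]$ and $\cL_w=K((\sqrt v))[[Q,q']]$, where $q'$ denotes the other couplings. Let $\partial$ be the $K$-linear derivative in $v$ at fixed $Q,q',x$. The element $\delta=v^2-4Q$ is prime in $\cO_w$ and does not divide $q_i$. Both $\delta$ and $d_w$ are $v^2$ times a unit modulo $(q)$. So it is enough to show that $\delta$ divides $\disc D_w$.

For $g\in E$ let
\[
\pi(g)=\big(\Res_{x=\sqrt v}-\Res_{x=-\sqrt v}\big)\,g\,dx\ \in\cL_w,
\]
computed coefficient by coefficient. Equivalently, one re-expands $g$ at fixed $a$ and takes residues at $x=\pm a$. The map $\pi$ is $\cO_w$-linear, commutes with $\partial$, and kills $x$-derivatives. In this proof a prime denotes $\partial_x$. Let $\eta\in E^\times$ be the square root of $D_w$ congruent to $x^2-v$, and put
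\[
\cM=\big\{\pi(g/\eta):g\in\cO_w[[x]]\big\}.
\]
We establish three properties of this module.

\emph{First, $a\in\cM$.} The average of the factor of $Y_{\lambda_i}$ belonging to one index $\gamma$ has the form $(x-a_{i\gamma})(1+O(x^{-2}))$ at infinity, and has poles only at $a_{i\gamma}$. Hence $\pi(xY_i'/Y_i)=2a$. On the other hand, differentiating the definition of $T_i$ gives
\[
\frac{Y_i'}{Y_i}=\frac{P_i'}{2P_i}+\frac{T_i'-T_iP_i'/(2P_i)}{Y_i-q_iP_i/Y_i}.
\]
The first term lies in $\cO_w[[x]]$, and the last denominator is $\eta$ times a unit of $\cO_w[[x]]$.

\emph{Second, $\cM$ is finitely generated.} We have $(h\eta)'=(h'D_w+\frac12hD_w')/\eta$. Modulo the maximal ideal of $\cO_w$, the map $h\mapsto h'D_w+\frac12hD_w'$ sends $x^k$ to $(k+2)x^{k+3}$. By completeness, its image together with $1,x,x^2$ spans $\cO_w[[x]]$. So $\cM$ is generated by $\pi(x^k/\eta)$ for $k=0,1,2$.

\emph{Third, $(\disc D_w)\,\partial\cM\subset\cM$.} We have $\partial(g/\eta)=g_1/\eta^3$ for some $g_1\in\cO_w[[x]]$. Write $\disc D_w=h_1D_w+h_2D_w'$ with $h_1,h_2\in\cO_w[x]$. Integration by parts gives
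\[
(\disc D_w)\,\pi(g_1/\eta^3)=\pi\big((h_1g_1+2(h_2g_1)')/\eta\big).
\]

Suppose that $\delta$ does not divide $\disc D_w$. Then the localization of $\cM$ at $(\delta)$ is finitely generated, is stable under $\partial$, and contains $a$. Its submodule generated by the $\partial^na$ is therefore finitely generated. By proposition \ref{prop:wall}(a) and theorem \ref{thm:NY}, $a$ is the pure $SU(2)$ period at $(v,Q)$. This contradicts lemma \ref{lem:period}.
\end{proof}

\section{The gravitational couplings}

\subsection{Combining the walls}
\begin{lemma}\label{lem:glue}
Let $X\in\cR[[q]]$ be $W$-invariant. If $X\in\cO_w$ for every wall $w$, then $X\in\cO$.
\end{lemma}
\begin{proof}
Suppose that $X\in(q)^d$. At each wall we then have $X\in(q)^d\cO_w$. So the coefficient of any monomial $q^n$ with $|n|=d$ lies in $K[[a^2]]$ and has no pole on that wall. It is therefore a $W$-invariant polynomial, and it equals $X^{(n)}(u|_{q=0},m)$ for some polynomial $X^{(n)}$. By proposition \ref{prop:wall}(b), the difference
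\[
X-\sum_{|n|=d}X^{(n)}(u,m)\,q^n
\]
satisfies the same hypotheses as $X$, and it lies in $(q)^{d+1}$. Induction on $d$ finishes the proof.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}
Since all $b_i\geq0$, an element of $\cO$ of degree $0$ is a power series over $\C$ in the $q_i$ with $b_i=0$.

We begin with $H$. By proposition \ref{prop:wall}(c) and lemma \ref{lem:glue}, $H\in\cO$. It has degree $1$, so it involves no $u_{ik}$ with $k\geq2$. Since $u_{i1}=\sum_\alpha a_{i\alpha}$, it depends only on the traces, the masses and $q$. In particular $H\in K[[q]]$ at every wall, and proposition \ref{prop:wall}(d) applies.

Next let $J=\det(\partial u_{ik}/\partial a_{j\beta})$. We have $J\equiv V\pmod{(q)}$, so $A^2/J$ is a $W$-invariant element of $1+(q)\cR[[q]]$ of degree $0$. At a wall, let $\xi$ denote the centers of all the clusters, so that $(a,\xi)$ are linear coordinates on the space of Coulomb parameters. Regard the $u_{ik}$ as elements of $K[[v,q]]$. By the chain rule, up to a nonzero constant,
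\[
J=\frac{\partial v}{\partial a}\,\det\frac{\partial u}{\partial(v,\xi)} .
\]
The last determinant lies in $\cO_w$. Modulo $(q)$ it is a nonzero constant times $V/a$, so it is a unit. By proposition \ref{prop:wall}(d), $A^2/J\in\cO_w$. Lemma \ref{lem:glue} now shows that $A^2/J$ is an element of $\cO$ of degree $0$. This is the formula for $A$.

Finally, propositions \ref{prop:wall}(d) and \ref{prop:compare} give $B^8\in d_w\cO_w^\times$ at every wall. By lemma \ref{lem:glue}, $B^8\in\cO$. It is homogeneous, and it satisfies condition (i) by (\ref{AB}). So $B^8$ is a physical discriminant. If $\Delta$ is any physical discriminant, then $B^8/\Delta$ satisfies the hypotheses of lemma \ref{lem:glue}, has degree $0$, and is congruent to $1$ modulo $(q)$. This proves the formula for $B$ and the uniqueness of $\Delta$. \qed

\begin{remark}
One may replace the $u_{ik}$ by any other homogeneous coordinates of $\cO$ over $\C[m][[q]]$, of the same degrees. The Jacobian of such a change is a unit of $\cO$ of degree $0$, so only the factor $c_A$ changes.
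\end{remark}

\subsection{Proof of corollary \ref{cor:sqcd}}
We omit the index $i$. By section 5.1, $T=Y+qP/Y$ has no finite poles, so it is a polynomial of degree $N$. Its expansion at $x=\infty$ shows that its coefficients lie in $\cO$. The polynomial $D=T^2-4qP$ has degree $2N$, and its leading coefficient lies in $1+q\,\C[[q]]$. We check that $\disc D/(-16q)^N$ satisfies definition \ref{def:disc}.

By Hensel's lemma, over $\cR[[q]]$ the polynomial $D$ is its leading coefficient times a product of monic quadratics $D_\alpha\equiv(x-a_\alpha)^2\pmod q$. Expanding at the root of $T$ near $a_\alpha$ gives
\begin{equation}\label{small}
\disc D_\alpha=\frac{16\,qP(a_\alpha)}{\prod_{\beta\neq\alpha}(a_\alpha-a_\beta)^2}+O(q^2).
\end{equation}
If $m_f=-a_\alpha-\e_+$, only the terms with $\lambda_\alpha=\emptyset$ contribute to (\ref{Z}). Therefore, at $m_f=-a_\alpha$, the function $Y$ is $x-a_\alpha$ times a series that is regular and invertible at $x=a_\alpha$. Then $Y-qP/Y$ is regular at $a_\alpha$, and $D_\alpha$ is a square. It follows that $\disc D_\alpha$ is divisible by every $a_\alpha+m_f$. By (\ref{small}), it is $qP(a_\alpha)$ times a unit of $\cR[[q]]$.

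The resultant of $D_\alpha$ and $D_\beta$ is congruent to $(a_\alpha-a_\beta)^4$. Multiplying, we obtain
\[
\disc D\in(-16q)^N\Delta_{\rm cl}\big(1+q\cR[[q]]\big).
\]
Thus $\disc D/(-16q)^N$ is a homogeneous element of $\cO$ that satisfies (i).

At a wall, factor $D$ over $\cO_w$ into a unit, the quartic $D_w$, and $N-2$ quadratics. The pairwise resultants are units. By the computation (\ref{small}), each quadratic has discriminant in $q\cO_w^\times$. So $\disc D\in q^Nd_w\cO_w^\times$ by lemma \ref{lem:quartic}, which is (ii). The corollary now follows from theorem \ref{thm:main}. \qed

\appendix
\section{The derivatives of the $SU(2)$ period}

\begin{lemma}\label{lem:period}
Let $a=\sqrt v\,{}_2F_1(-\frac14,\frac14;1;4Q/v^2)$, $\delta=v^2-4Q$ and $\partial=\partial/\partial v$. Over the localization of $K[[v,Q,q']]$ at $(\delta)$, the module generated by the $\partial^na$, $n\geq0$, is not finitely generated.
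\end{lemma}
\begin{proof}
The hypergeometric equation reads $4\delta\,\partial^2a+a=0$.

We first show that $a$ and $\partial a$ are linearly independent over the fraction field. Write $\varphi=\partial a/a=\psi(Q/v^2)/v$, where $\psi$ is a power series with $\psi(0)=\frac12$. Suppose that $g\varphi=h$ with $g,h\in K[[v,Q,q']]$ and $g\neq0$. Take the coefficient of a suitable monomial in $q'$, and then a homogeneous component for $\deg v=1$, $\deg Q=2$. This shows that $\varphi$ is a rational function of $v$ over $K(Q)$. It satisfies
\[
\partial\varphi+\varphi^2=-\frac1{4\delta}.
\]
The right side has only simple poles, so every finite pole of $\varphi$ is simple with residue $1$. But $\varphi\sim1/(2v)$ at infinity, so the residues sum to $\frac12$. This is a contradiction.

Now write $\partial^na=r_na+s_n\partial a$. Then $r_2=-1/(4\delta)$, $s_2=0$, and
\[
r_{n+1}=\partial r_n-\frac{s_n}{4\delta},\qquad s_{n+1}=r_n+\partial s_n .
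\]
The element $\partial\delta=2v$ is a unit at $(\delta)$. By induction, for $n\geq2$ the pole of $r_n$ along $\delta$ has order exactly $n-1$, and that of $s_n$ has order at most $n-2$. In a finitely generated module these orders would be bounded.
\end{proof}

\end{document}
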